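\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Delete}{\textnormal{\textsf{Delete}}}
\newcommand{\Pin}{\textnormal{\textsf{Pin}}}
\newcommand{\Draw}{\textnormal{\textsf{Draw}}}
\newcommand{\Est}{\textnormal{\textsf{Estimate}}}

\title{Sampling Lov\'asz local lemma in near-linear time: a short proof}
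\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of He, Wang and Yin that solutions of general constraint satisfaction problems (CSPs) can be sampled in near-linear time in a local lemma regime. Consider a CSP on $n$ variables in which every constraint has at most $k$ variables, meets at most $\Delta$ constraints, and fails under a uniform assignment with probability at most $p$. Our algorithm samples a solution within total variation distance $\eps$ of uniform in expected time $O(k\Delta^6 n\log(\Delta n/\eps))$, provided that
\[
200\cdot p\cdot\Delta^2\le 1.
\]
This is implied by their condition, which is of order $p\Delta^5$.

Sampling at the scale $p\Delta^2$ is already known, through the $2$-tree expansion of Liu, Wang, Yin, Zhang and Zhou. What is new here is the algorithm and its analysis. One linear identity, describing Moser's resampling recursion run backwards, gives correctness. One potential function, controlled by H\"older's inequality, gives the running time.
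\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A constraint satisfaction problem asks for values of variables that meet a list of local requirements. We write an instance as $\Phi=(V,\cQ,\cC)$. The set $V$ has $n$ variables, each $v\in V$ has a finite domain $Q_v$, and $\cQ=\prod_{v\in V}Q_v$. A constraint $c\in\cC$ is a $\{0,1\}$-valued function of the variables in its scope $\vbl(c)\subseteq V$. An assignment in $\cQ$ is a \emph{solution} if every constraint takes the value $1$ on it. With $\PP$ denoting the uniform distribution on $\cQ$, the relevant parameters are:
\begin{itemize}
\item the \emph{domain size} $q=\max_v|Q_v|$ and the \emph{width} $k=\max_c|\vbl(c)|$;
\item the \emph{constraint degree} $\Delta=\max_c|N(c)|$, where $N(c)$ is the set of constraints whose scopes meet $\vbl(c)$, including $c$ itself;
\item the \emph{violation probability} $p=\max_c\PP[c=0]$.
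\end{itemize}
When $\e p\Delta\le1$, the Lov\'asz Local Lemma (LLL)~\cite{EL75} shows that a solution exists, and the algorithm of Moser and Tardos~\cite{Mos09,MT10} finds one.

\medskip
\noindent\textbf{The sampling LLL.}\;
Producing a nearly uniform solution is harder. Unless $\mathbf{NP}=\mathbf{RP}$, it cannot be done efficiently in general once $p\Delta^2$ exceeds a large constant~\cite{BGGGS19,GGW23}. Algorithms began with Moitra~\cite{Moi19} and with Guo, Jerrum and Liu~\cite{GJL19}. Markov chains on projected spaces then gave fast samplers for constraints that forbid only a few local assignments~\cite{FGYZ21,FHY21,JPV21b,HSW21}. Jain, Pham and Vuong~\cite{JPV21a} treated general constraints at the scale $p\Delta^7$, in time polynomial for fixed $q,k,\Delta$. He, Wang and Yin~\cite[Theorem~1.1]{HWY22} reached expected time $\poly(q,k,\Delta)\cdot n\log(n/\eps)$ for general constraints under the condition
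\begin{equation}\label{eq:hwy}
k\cdot p\cdot q^2\cdot\Delta^5\le\frac{1}{150\e^3}.
\end{equation}
Their proof combines a recursive marginal sampler, Bernoulli factories, and an enumeration of generalized $\{2,3\}$-trees.

\medskip
\noindent\textbf{Proofs at the optimal scale.}\;
Wang and Yin~\cite{WY24} approached the scale $p\Delta^2$ for atomic constraints on large domains by adding one constraint at a time. Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ26} reached it for all CSPs, using an inclusion--exclusion expansion over $2$-trees. Achlioptas~\cite{Ach26} and Jain, Mizgerd and Pham~\cite{JMP26} built approximate samplers on that work, with running times that are not near-linear.

The third version of~\cite{LWYZZ26} gives an exact sampler with expected time $\widetilde O(n+k|\cC|\Delta^2)$ under $4\e p\Delta^2\le1$. This is the closest earlier work, and the simplest route to the theorem of~\cite{HWY22} that we know of. Its sampler splits the expansion by parity and proposes each canonical $2$-tree with its exact weight. It then recursively deletes constraints, redraws variables, moves mass from even trees to odd trees, and reinserts the deleted constraints.

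\subsection{Our results}
We prove the theorem of~\cite{HWY22} without any expansion, enumeration of trees, or Bernoulli factory. The local lemma is not invoked either. The only inequalities we quote for it are those of H\"older and Bernstein, together with elementary ones.

\begin{assumption}[evaluation oracle]\label{ass:eval}
The value of a constraint $c$ on a full assignment to $\vbl(c)$ can be queried.
\end{assumption}

The oracle of~\cite{HWY22} also handles partial assignments, so it provides this one.

\begin{theorem}\label{thm:main}
There is an algorithm that takes $\eps\in(0,1/2]$ and a CSP formula $\Phi$ on $n$ variables with
\begin{equation}\label{eq:cond}
200\cdot p\cdot\Delta^2\le1,
\end{equation}
and returns a solution of $\Phi$ whose law is within total variation distance $\eps$ of uniform. Its expected running time, including oracle queries, is $O\bigl(k\Delta^6n\log(\Delta n/\eps)\bigr)$.
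\end{theorem}

Since \eqref{eq:hwy} implies \eqref{eq:cond}, this contains the main theorem of~\cite{HWY22}. It does not improve on~\cite{LWYZZ26}, whose sampler is exact and has a better constant and a better dependence on $\Delta$. Our contribution is the simpler proof.

\subsubsection{Perfect sampler}
The same argument yields the perfect sampler of~\cite{HWY22}, which assumes an FPTAS for violation probabilities. For this supplement alone we quote a Bernoulli factory.

\begin{theorem}\label{thm:perfect}
Suppose that the violation probability of any constraint, given any partial assignment, can be computed deterministically to relative error $1/3$ in time $\poly(q,k)$. Then under \eqref{eq:cond}, an exactly uniform solution can be sampled in expected time $\poly(q,k,\Delta)\cdot n$.
\end{theorem}

\subsection{Technique overview}
The algorithm holds an assignment $X$ that is uniform over the solutions of a modified formula, conditionally on everything the algorithm remembers. Initially all constraints are trivial, and we try to put the true ones in place one at a time. If an attempt fails, we have learned something about $X$ near one constraint. We account for this by \emph{pinning}: the values we looked at are substituted into the formula, and those variables are redrawn. This restores uniformity, but it leaves some pinned constraints that must later be replaced by the originals.

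The main task is therefore to \emph{delete} a constraint $b$. Let $\nu_S$ be $\PP$ restricted to the solutions of a set $S$ of constraints, without normalization. To pass from $\nu_S$ to $\nu_{S\setminus\{b\}}$, we must create the assignments that violate only $b$. So with a small probability $x_b$ we recursively delete $N(b)$, write a violating assignment on $\vbl(b)$, and check the neighbors. If we allow this to fail, it maps $\nu_S$ to exactly $(1-x_b)\nu_{S\setminus\{b\}}$. The factor $1-x_b$ is known in advance, so no ratio of partition functions ever has to be computed.

Unnormalized measures also give the running time. They bound the probability of each history by an explicit weight, under which the pinned values are independent and uniform. For such values, H\"older's inequality controls a product of local potentials.

Several ingredients come from earlier work. Keeping the state correctly distributed given the history is the randomness recycler of Fill and Huber~\cite{FH00}; related invariants appear in~\cite{GJL19,FVY19}. Insertion of single constraints is used in~\cite{WY24,LWYZZ26,Ach26,JMP26}, and recursive deletion followed by redrawing is used in~\cite{LWYZZ26}. Our deletion routine reverses the recursion of Moser~\cite{Mos09}, and its calls form a branching process like the one in~\cite{MT10}. Special treatment of constraints that have become likely to fail goes back to Beck~\cite{Bec91}, and passing to distance two for independence goes back to Alon~\cite{Alo91}. Our use of H\"older's inequality is a case of Finner's inequality~\cite{Fin92}. Analyzing an ideal algorithm and then coupling it to a Monte Carlo implementation follows~\cite{HWY22}.

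\section{Notations for CSP}\label{sec:notation}

Assume \eqref{eq:cond} from now on, and put
\[
\theta=\frac1{200\Delta^2},\qquad\text{so that }p\le\theta.
\]
We may assume that $\cC$ and all scopes are nonempty. Each variable lies in at most $\Delta$ scopes, so $m=|\cC|\le\Delta n$. For $I\subseteq\cC$, let $N(I)=\bigcup_{c\in I}N(c)$ and $\vbl(I)=\bigcup_{c\in I}\vbl(c)$. For $W\subseteq V$, let $\cQ_W=\prod_{v\in W}Q_v$, and write $\PP(\tau)=1/|\cQ_W|$ for $\tau\in\cQ_W$. We use $\prob$ for probabilities over the algorithm's random choices.

\begin{definition}[version of a constraint]
For a function $f$ on $\cQ_{\vbl(c)}$ and $\tau\in\cQ_W$, let $f^\tau$ be $f$ with the values of $\tau$ substituted for the variables in $W\cap\vbl(c)$. A \emph{version} of $c$ is either the constant function $1$ or a function obtained from $c$ by such substitutions. Its scope is still taken to be $\vbl(c)$, although it ignores the substituted variables. For a version $f$, define
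\[
u(f)=\PP[f=0]+\theta.
\]
\end{definition}

For a family $F=(f_c)_{c\in\cC}$ of versions and $S\subseteq\cC$, define the unnormalized measures
\[
\nu_{F,S}(\sigma)=\PP(\sigma)\prod_{a\in S}f_a(\sigma)\quad(\sigma\in\cQ),\qquad \nu_F=\nu_{F,\cC}.
\]

As in~\cite{HWY22}, the lists $\vbl(c)$ and $N(c)$ are part of the input, and arithmetic on real numbers has unit cost. So do drawing a uniform value and querying the oracle. A version is stored as a partial assignment to its scope, so evaluating it takes $O(k)$ time.

\section{The Sampling Algorithm}\label{sec:alg}

We first describe an ideal algorithm with two primitives. Both concern a single constraint, and both are implemented by plain sampling in Section~\ref{sec:implement}.

\begin{assumption}[ideal primitives]\label{ass:prim}
For any version $f$:
\begin{itemize}
\item $\Est(f)$ returns a number in $[2u(f),4u(f)]$, possibly using coins of its own;
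\item $\Draw(f,\gamma)$, for $0<\gamma\le 2/(3u(f))$, returns each assignment $y$ to the scope that has $f(y)=0$ with probability $\gamma\PP(y)$, and returns $\bot$ with the remaining probability.
\end{itemize}
\end{assumption}

\subsection{The main sampling algorithm}
Algorithm~\ref{alg:main} maintains an assignment $X$, a family $F=(f_c)_{c\in\cC}$ of versions, and a set $D$ of \emph{pending} constraints, with $f_c=c$ for all $c\notin D$. Whenever $f_c$ is set, we also set $x_c\gets\Est(f_c)$. A constraint $c$ is \emph{heavy} if
\[
x_c>\frac1{12\Delta}.
\]
One pass through the \textbf{while} loop is a \emph{round}. In each round, $c$ is chosen by any deterministic rule that does not look at $X$.

\begin{algorithm}[ht]
\caption{The sampling algorithm}\label{alg:main}
draw $X\sim\PP$; set $D\gets\cC$ and $f_c\gets1$ for all $c\in\cC$\;
\While{$D\ne\emptyset$}{
  \eIf{some constraint $c$ is heavy}{
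    $\Pin(\{c\})$\;
  }{
    choose $c\in D$, set $Y\gets X$, and run $\Delete(\cC,c)$ on $Y$\;
    let $B$ be the set of constraints at which some call of $\Delete$ fired in this run\;
    \eIf{no failure was reported and $c(Y)=1$}{
      $X\gets Y$, \ $f_c\gets c$, \ $D\gets D\setminus\{c\}$\tcp*{successful round}
    }{
      $\Pin(N(B\cup\{c\}))$\tcp*{failed round; $Y$ is discarded}
    }
  }
}
\Return $X$\;
\end{algorithm}

\subsection{The pinning}
For $I\subseteq\cC$, the operation $\Pin(I)$ reads $\tau=X_W$, where $W=\vbl(I)$. It sets $f_a\gets f_a^\tau$ for every $a\in N(I)$, adds $N(I)$ to $D$, and redraws $X_W$ uniformly from $\cQ_W$. The constraints outside $N(I)$ do not meet $W$, so the new family is $F^\tau=(f_a^\tau)_{a\in\cC}$.

\subsection{The recursive deletion}
Algorithm~\ref{alg:delete} is run only when no constraint is heavy. It modifies $Y$ and nothing else. Reporting a failure does \emph{not} interrupt it. Hence the tree of calls and the values returned by $\Draw$ are independent of the initial $Y$.

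\begin{algorithm}[ht]
\caption{$\Delete(S,b)$, for $b\in S\subseteq\cC$, acting on the assignment $Y$}\label{alg:delete}
with probability $1-x_b$, \Return; otherwise the call \emph{fires} at $b$ and continues\;
let $a_1,\dots,a_d$ list $N(b)\cap S$ in a fixed order\tcp*{$b$ is one of them}
\For{$i=1$ \KwTo $d$}{$\Delete(S\setminus\{a_1,\dots,a_{i-1}\},a_i)$\;}
$y\gets\Draw(f_b,\gamma)$, where $\gamma=(1-x_b)\big/\bigl(x_b\prod_{i=1}^d(1-x_{a_i})\bigr)$\;\label{line:draw}
\eIf{$y=\bot$}{report failure\;}{
  $Y_{\vbl(b)}\gets y$; report failure if $f_{a_i}(Y)=0$ for some $a_i\ne b$\;
}
\end{algorithm}

The call to $\Draw$ is legal. Indeed $\prod_i(1-x_{a_i})\ge11/12$ and $x_b\ge2u(f_b)$, so $\gamma\le6/(11u(f_b))$. The next lemma shows that the recursion terminates with probability $1$.

\begin{lemma}\label{lem:size}
Suppose that no constraint is heavy. Let $R$ be the number of calls that fire in a run of $\Delete(S,b)$, counting the initial call if it fires. Then $\EE[(4/3)^R]\le1+x_b$. Consequently,
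\[
\EE[R]\le1\qquad\text{and}\qquad\EE\bigl[(4/3)^R\,\mathbf 1_{R\ge1}\bigr]\le2x_b.
\]
\end{lemma}

\begin{proof}
Let $R_j$ count the firing calls of recursion depth less than $j$, so $R_0=0$. Suppose the bound holds for $R_j$ and all $(S,b)$. A firing call makes at most $\Delta$ calls, and these use independent coins. Thus
\[
\EE\bigl[(4/3)^{R_{j+1}}\bigr]\le1-x_b+x_b\cdot\frac43\Bigl(1+\frac1{12\Delta}\Bigr)^{\Delta}\le1+x_b,
\]
because $\frac43\e^{1/12}<2$. Now let $j\to\infty$. The consequences follow from $(4/3)^R\ge1+R/3$ and $\prob[R=0]=1-x_b$.
\end{proof}

\section{Correctness of Sampling}\label{sec:correct}

\begin{theorem}\label{thm:correct}
With the ideal primitives, Algorithm~\ref{alg:main} terminates with probability $1$ and returns a uniformly random solution of $\Phi$.
\end{theorem}

We fix the coins of $\Est$ in advance. Everything we prove about the ideal algorithm holds for each such choice, and therefore also on average.

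\begin{definition}[histories and weights]\label{def:history}
Each round leaves a \emph{record} $r$ with a weight $w(r)$.
\begin{itemize}
\item A round that pins a heavy constraint records the values $\tau$ read by $\Pin$, with weight $\PP(\tau)$.
\item A successful round at $c$ records only the word ``success'', with weight $1-x_c$.
\item A failed round records $(\omega,\tau)$, with weight $\prob[\omega]\,\PP(\tau)$. Here $\omega$ lists the firing decisions and the results of $\Draw$ in the run of $\Delete$, and $\tau$ is read by $\Pin$.
\end{itemize}
A \emph{history} $h$ is a finite sequence of records that the first rounds produce with positive probability. Its weight $w(h)$ is the product of the weights of its records.
\end{definition}

A history determines the current $F$, $D$ and $(x_c)$, and the constraint chosen in the next round. The algorithm keeps the following invariant.

\begin{lemma}[invariant]\label{lem:invariant}
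Let $h$ be a history, and let $F$ and $X$ be the family and the assignment after its last round. For every $\sigma\in\cQ$,
\[
\prob[h\text{ occurs and }X=\sigma]=w(h)\,\nu_F(\sigma).
\]
In particular, $\prob[h\text{ occurs}]\le w(h)$, and $F$ has a solution.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
If $D=\emptyset$ after $h$, then $f_c=c$ for all $c$. By Lemma~\ref{lem:invariant}, the output is uniform over the solutions of $\Phi$ conditionally on each such $h$. Termination follows from Theorem~\ref{thm:rounds} below, whose proof uses this section only through Lemma~\ref{lem:invariant}.
\end{proof}

The invariant rests on an identity for $\Delete$. Fix $F$ and $(x_c)$ with no heavy constraint, and abbreviate $\nu_S=\nu_{F,S}$. Let $K_{S,b}(\sigma,\sigma')$ be the probability that $\Delete(S,b)$, started at $Y=\sigma$, reports no failure at any depth and ends at $Y=\sigma'$. This is a substochastic matrix. We treat measures as row vectors.

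\begin{lemma}[deletion identity]\label{lem:delete}
For all $b\in S\subseteq\cC$,
\[
\nu_SK_{S,b}=(1-x_b)\,\nu_{S\setminus\{b\}}.
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the largest $\ell_1$-distance between the two sides, over the finitely many pairs $(S,b)$. Fix a pair that attains it. Put $S_i=S\setminus\{a_1,\dots,a_i\}$ and $K_i=K_{S_{i-1},a_i}$. Let $L$ be the substochastic matrix describing Line~\ref{line:draw} and the lines after it, on the event that they report no failure. Then
\[
K_{S,b}=(1-x_b)\,\mathrm{Id}+x_b\,K_1\cdots K_dL.
\]
No constraint of $S_d$ meets $\vbl(b)$. The step $L$ overwrites $\vbl(b)$ with a violation of $f_b$ and then checks the other $a_i$. Therefore
\[
(\nu_{S_d}L)(\sigma)=\gamma\,\PP(\sigma)\bigl(1-f_b(\sigma)\bigr)\prod_{a\in S\setminus\{b\}}f_a(\sigma)=\gamma\bigl(\nu_{S\setminus\{b\}}-\nu_S\bigr)(\sigma).
\]
Next replace $\nu_{S_{i-1}}K_i$ by $(1-x_{a_i})\nu_{S_i}$ for $i=1,\dots,d$ in turn. Substochastic matrices do not increase $\ell_1$-norms, so each replacement costs at most $\delta$. Thus $\nu_SK_{S,b}$ lies within distance $x_bd\delta$ of
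\[
(1-x_b)\nu_S+x_b\gamma\prod_{i=1}^d(1-x_{a_i})\cdot\bigl(\nu_{S\setminus\{b\}}-\nu_S\bigr)=(1-x_b)\,\nu_{S\setminus\{b\}},
\]
where the equality is the definition of $\gamma$. Hence $\delta\le x_bd\delta\le\delta/12$, and so $\delta=0$.
\end{proof}

\begin{remark}
Comparing total masses in Lemma~\ref{lem:delete} gives $\nu_S(\cQ)\ge(1-x_b)\,\nu_{S\setminus\{b\}}(\cQ)$. This is the inductive inequality of the local lemma, which $\Delete$ realizes as a randomized map.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
The claim holds for the empty history, where $\nu_F=\PP$. Assume it for $h$, and append one record.

Suppose the round is successful. By Lemma~\ref{lem:delete}, the probability that $h$ occurs, no failure is reported, and $Y=\sigma$ equals $w(h)(1-x_c)\,\nu_{F,\cC\setminus\{c\}}(\sigma)$. The test $c(Y)=1$ multiplies this by $c(\sigma)$. That is the claim for the new family, in which $f_c=c$.

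Suppose the round fails with record $(\omega,\tau)$. Given $h$, the choices $\omega$ are independent of $X$, and they determine $I=N(B\cup\{c\})$ and $W=\vbl(I)$. Every test of $Y$ in the round concerns a constraint in $I$. So $\omega$ and $X_W$ determine whether the round fails. It follows that this record appears exactly when the random choices are $\omega$ and $X_W=\tau$. After $X_W$ is redrawn, the probability of the extended history together with $X=\sigma$ is
\[
w(h)\,\prob[\omega]\cdot\nu_F(\tau,\sigma_{V\setminus W})\cdot\PP(\sigma_W)=w(h)\,\prob[\omega]\,\PP(\tau)\cdot\nu_{F^\tau}(\sigma).
\]
The same calculation without $\omega$ covers a round that pins a heavy constraint.
\end{proof}

\section{Efficiency of Sampling}\label{sec:efficiency}

\begin{theorem}\label{thm:rounds}
With the ideal primitives, the number $T$ of rounds of Algorithm~\ref{alg:main} satisfies
\[
\prob[T\ge t]\le\e^{\theta(24m-t)}\qquad\text{for all integers }t\ge0.
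\]
In particular, $\EE[T]\le24m+O(1/\theta)=O(\Delta^2n)$.
\end{theorem}

\subsection{The potential function}
For a version $f$, and for a history $h$ with current family $F$ and pending set $D$, define
\[
\psi(f)=\bigl(1+24\Delta\,u(f)\bigr)^{1/\Delta},\qquad\Psi(h)=\prod_{a\in D}\psi(f_a).
\]
Note that $1\le\psi(f)\le\e^{24u(f)}$.

\begin{lemma}\label{lem:drift}
For every history $h$ with $D\ne\emptyset$,
\[
\sum_r w(r)\,\Psi(hr)\le(1-\theta)\,\Psi(h),
\]
where the sum is over the records $r$ that extend $h$ to a history $hr$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
The empty history has potential $\psi(1)^m\le\e^{24\theta m}$. By Lemma~\ref{lem:invariant}, the bound $\Psi\ge1$, and $t$ applications of Lemma~\ref{lem:drift},
\[
\prob[T\ge t]\le\sum_{|h|=t}w(h)\,\Psi(h)\le(1-\theta)^t\,\e^{24\theta m}.\qedhere
\]
\end{proof}

\subsection{The effect of one round}
Fix $h$. For $I\subseteq\cC$ and any $\tau\in\cQ_{\vbl(I)}$, let
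\[
G_I(\tau)=\psi(1)^{|I|}\prod_{a\in(D\cup N(I))\setminus I}\psi(f_a^\tau).
\]
If the next round calls $\Pin(I)$ and reads $\tau$, then the new potential is $G_I(\tau)$. Indeed, the versions $f_a^\tau$ with $a\in I$ are constant, and they equal $1$ because the new family has a solution.

\begin{lemma}\label{lem:pin}
For $\tau$ uniform in $\cQ_{\vbl(I)}$,
\[
\EE\bigl[G_I(\tau)\bigr]\le(4/3)^{|I|/\Delta}\prod_{a\in D\setminus I}\psi(f_a).
\]
\end{lemma}

\begin{proof}
Substitute the values of $\tau$ one variable at a time. A uniform value for one variable affects at most $\Delta$ of the quantities $g_a=1+24\Delta\,u(f_a)$, and it preserves the mean of each. H\"older's inequality gives $\EE\prod_ag_a^{1/\Delta}\le\prod_a(\EE g_a)^{1/\Delta}$ for at most $\Delta$ factors. So no substitution increases the expected product, and
\[
\EE\bigl[G_I(\tau)\bigr]\le\psi(1)^{|I|}\prod_{a\in(D\cup N(I))\setminus I}\psi(f_a).
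\]
Apart from the factors with $a\in D\setminus I$, the right side has at most $|N(I)|\le\Delta|I|$ factors. Each belongs to the constant $1$ or to an original constraint. Each therefore has $u\le2\theta$ and is at most $\e^{48\theta}$. Finally, $\e^{48\theta\Delta^2}=\e^{0.24}<4/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $c$ be the constraint chosen in the next round. Write $u=u(f_c)$ and $\Psi=\Psi(h)$, and recall that $2u\le x_c\le4u$.

Suppose first that $c$ is heavy. Then $c\in D$, since otherwise $x_c\le8\theta<1/(12\Delta)$. Also $u>1/(48\Delta)$, so $\psi(f_c)>(3/2)^{1/\Delta}$. By Lemma~\ref{lem:pin} with $I=\{c\}$, the sum is at most
\[
(4/3)^{1/\Delta}\,\frac{\Psi}{\psi(f_c)}\le(8/9)^{1/\Delta}\,\Psi\le\Bigl(1-\frac1{9\Delta}\Bigr)\Psi\le(1-\theta)\,\Psi.
\]

Now suppose that no constraint is heavy, so that $z=24\Delta u\le1$. Let $R$ be the number of firing calls in the round. There are three kinds of record.
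\begin{itemize}
\item \emph{Success.} The constraint $c$ leaves $D$, so the contribution is at most
\[
\frac{\Psi}{\psi(f_c)}=\Bigl(1-\frac z{1+z}\Bigr)^{1/\Delta}\Psi\le\Bigl(1-\frac{z}{2\Delta}\Bigr)\Psi=(1-12u)\,\Psi.
\]
\item \emph{Failure with $R\ge1$.} Here $c\in B$, so the pinned set $I=N(B)$ has $|I|\le\Delta R$. For each $\omega$, we bound the sum over failing $\tau$ by the sum over all $\tau$. By Lemmas~\ref{lem:pin} and~\ref{lem:size}, the contribution is at most
\[
\EE\bigl[(4/3)^R\,\mathbf 1_{R\ge1}\bigr]\,\Psi\le2x_c\Psi\le8u\,\Psi.
\]
\item \emph{Failure with $R=0$.} Here $Y=X$ and $I=N(c)$, and $\tau$ violates $c$. No constraint outside $I$ meets $\vbl(c)$, so $G_I(\tau)$ does not depend on $\tau_{\vbl(c)}$. By Lemma~\ref{lem:pin}, the contribution is at most
\[
\PP[c=0]\cdot\EE\bigl[G_I(\tau)\bigr]\le\tfrac43\,\theta\,\Psi\le2u\,\Psi.
\]
\end{itemize}
The total is at most $(1-2u)\Psi\le(1-\theta)\Psi$.
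\end{proof}

\subsection{Efficiency of the main sampling algorithm}\label{sec:implement}
It remains to implement the primitives and count the work.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The primitives.} Given a version $f$, write $\pi=\PP[f=0]$ and $u=u(f)$. Each call draws $M$ fresh uniform assignments to the scope of $f$ and finds the fraction $\hat\pi$ of them that violate $f$. This takes $O(kM)$ time. Since $\pi\le u$ and $\theta\le u$, Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
\prob\bigl[|\hat\pi-\pi|>u/3\bigr]\le2\e^{-Mu/20}\le\eta,\qquad\text{where }\eta=2\e^{-M\theta/20}.
\end{equation}
\begin{itemize}
\item $\Est(f)$ returns $3(\hat\pi+\theta)$. Outside the event in \eqref{eq:bernstein}, this lies in $[2u,4u]$. We couple it with the ideal primitive that returns the same answer when it is in range, and $3u$ otherwise.
\item $\Draw(f,\gamma)$ returns, with probability $\min\{1,\gamma\hat\pi\}$, a uniformly chosen one of the violating samples. Otherwise it returns $\bot$. By symmetry all violating assignments are equally likely, and the ideal primitive returns one with probability $\EE[\gamma\hat\pi]$. So for legal $\gamma$, the total variation distance from the ideal is at most $\gamma\,\prob[\hat\pi>1/\gamma]$. This is at most $\eta/\theta$, because $1/\gamma\ge3u/2>\pi+u/3$ and $\gamma\le1/\theta$.
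\end{itemize}
Thus each call can be coupled to agree with an ideal call, except with probability $\eta/\theta$.

\emph{The cost of a round.} Update $Y$ in place with an undo log, represent $S$ by flags, and keep linked lists of the pending and the heavy constraints. A round with $R$ firing calls then makes $R$ calls to $\Draw$ and at most $\Delta^2(R+1)$ calls to $\Est$. Its other work is $O(k\Delta^2(R+1))$. Lemma~\ref{lem:size} uses only that the numbers $x_a$ are at most $1/(12\Delta)$, not that they are accurate. Hence, in both the ideal and the implemented algorithm and whatever the past, a round makes $O(\Delta^2)$ primitive calls in expectation. An implemented round takes expected time $O(k\Delta^2M)$. Initialization takes $O(n+kmM)$ time.

\emph{The coupling.} By Theorem~\ref{thm:rounds}, the ideal run makes $O(\Delta^4n)$ primitive calls in expectation. Couple the two runs call by call. They ever disagree with probability $O(\Delta^4n\,\eta/\theta)$. This is at most $\eps/2$ for a suitable
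\[
M=O\bigl(\Delta^2\log(\Delta n/\eps)\bigr).
\]
Stop the implemented run after $t^*=\lceil24m+\theta^{-1}\ln(2/\eps)\rceil$ rounds. By Theorem~\ref{thm:rounds}, the ideal run needs more rounds than this with probability at most $\eps/2$. So with probability at least $1-\eps$, the implemented run finishes and returns the ideal output. That output is uniform by Theorem~\ref{thm:correct}.

The expected number of implemented rounds is at most $\EE[T]+\eps t^*=O(\Delta^2n)$, since $\eps\ln(2/\eps)\le1$. The expected time of a run is therefore
\[
O(\Delta^2n)\cdot O(k\Delta^2M)=O\bigl(k\Delta^6n\log(\Delta n/\eps)\bigr).
\]
Finally, start afresh if the run was cut off or if its output fails a check of all the constraints. This happens with probability at most $\eps\le1/2$, so it at most doubles the expected time. The output is now always a solution, and it still equals the ideal output with probability at least $1-\eps$.
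\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
We implement Assumption~\ref{ass:prim} exactly. Let $\hat\pi$ be the given approximation of $\pi=\PP[f=0]$, and let $\Est(f)$ return $3(\hat\pi+\theta)$.

For $\Draw$ we use the following theorem of Huber~\cite[Theorem~1]{Hub16}. Given $\gamma>1$, $\zeta\in(0,1)$ and a coin of unknown bias $\pi$ with $\gamma\pi\le1-\zeta$, a coin of bias $\gamma\pi$ can be simulated with at most $9.5\gamma/\zeta$ flips in expectation. In Algorithm~\ref{alg:delete} we have $1<\gamma\le1/\theta$, and we may take $\zeta=1/3$. On tails, return $\bot$. On heads, draw uniform assignments until one violates $f$, and return it. This last step uses at most $\gamma$ samples in expectation, since heads has probability $\gamma\pi$.

Each primitive thus takes expected time $\poly(q,k,\Delta)$. Theorems~\ref{thm:correct} and~\ref{thm:rounds}, with the count of calls per round above, complete the proof.
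\end{proof}

\section{Conclusion and Open Problems}

The near-linear time sampling LLL for general CSPs follows from the deletion identity (Lemma~\ref{lem:delete}) and the potential estimate (Lemma~\ref{lem:drift}). The exponent $2$ in \eqref{eq:cond} has a direct source: a failed round reads the neighbors of a constraint, and so disturbs the constraints within distance two. Two questions remain.
\begin{itemize}
\item Our sampler keeps a full assignment, so it does not reprove the additional results of~\cite{HWY22} on marginal sampling and inference at a cost independent of $n$. Does it have an equally simple local form?
\item We have not optimized the constant $200$. Can the same argument reach the constant $4\e$ of~\cite{LWYZZ26}, or the asymmetric conditions of~\cite{Ach26,JMP26} in near-linear time?
\end{itemize}

\end{document}
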